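# Irreducibility and factorization of Hahn polynomials: a proof of the Iliev–Xu conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iliev and Xu conjectured that a Hahn polynomial with negative integer parameters, viewed as a polynomial in both $x$ and $N$, is irreducible over $\mathbb Q$ apart from one trivial factor. We prove this over $\mathbb C$, for two full ranges of real parameters, one of which is the classical range $\alpha,\beta>-1$. We deduce the complete factorization of the Hahn polynomials of the hypergeometric distribution in every dimension, and we show that those vanishing on the support give a Gröbner basis of its ideal. We also prove that in every sufficiently large degree, for rational parameters in either range, irreducibility over $\mathbb Q$ persists for all but finitely many integers $N$.

## 1. Introduction

Write $(z)_k$ and $z^{\underline k}$ for the rising and falling factorials. Let $Q_n(x;\alpha,\beta,N)$ be the Hahn polynomial, and put

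$$
R_n(x;a,b,y)=(-y)_n\,Q_n(x;-a-1,-b-1,y)=\sum_{k=0}^n\frac{(-n)_k(n-a-b-1)_k(-x)_k(k-y)_{n-k}}{(-a)_k\,k!}.
$$

We use the normalization

$$
P_n(u,v;a,b)=(-a)_n\,R_n(u;a,b,u+v)\in\mathbb Z[u,v,a,b]. \tag{1}
$$

For several variables, fix $\ell\in\mathbb N_0^{d+1}$ and an integer $N$ with $0\le N\le|\ell|$. Put $x_{d+1}=N-x_1-\dots-x_d$. The hypergeometric weight $\prod_{i=1}^{d+1}\binom{\ell_i}{x_i}$ has support

$$
V=\{x\in\mathbb Z^d: 0\le x_i\le \ell_i\text{ for }1\le i\le d+1\}.
$$

Let $\Lambda=\{\nu\in\mathbb N_0^d:\nu_j\le\ell_j\text{ for all }j\}$. For $\nu\in\Lambda$ and $0\le j\le d$, set

$$
b_j=\sum_{i=j+1}^{d+1}\ell_i-2\sum_{i=j+1}^d\nu_i,\qquad v_j=\sum_{i=j+1}^{d+1}x_i-\sum_{i=j+1}^d\nu_i .
$$

The Hahn polynomials of [IX1, IX2] and their index set are

$$
\mathsf Q_\nu(x)=\prod_{j=1}^d\frac{P_{\nu_j}(x_j,v_j;\ell_j,b_j)}{(-\ell_j)_{\nu_j}}, \tag{2}
$$

$$
H=\{\nu\in\Lambda:\ \nu_j\le b_j\text{ for }1\le j\le d,\ \ |\nu|\le\min(N,|\ell|-N)\}.
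$$

### Previous results

Assume that

$$
\ell_i\le N\le \ell_i+\ell_j\qquad(i\ne j). \tag{3}
$$

Under this assumption Iliev and Xu proved that the $\mathsf Q_\nu$ with $\nu\in H$ form an orthogonal basis [IX1]. They also proved that $\mathsf Q_\nu$ vanishes on $V$ if $\nu\in\Lambda\setminus H$ and $|\nu|\le N$ [IX2, Theorem 3.6]. For $d=1$ they explained the vanishing by a factorization [IX2, Theorem 2.4]. For $d=2$ they obtained partial factorizations and made the following conjecture about the remaining factors.

**Conjecture** [IX2, Conjecture 4.5]. *For positive integers $n\le\min(\ell_1,\ell_2)$, the polynomial $R_n(x;\ell_1,\ell_2,y)$ is irreducible in $\mathbb Q[x,y]$, unless $\ell_1=\ell_2$ and $n$ is odd. In that case it is $y-2x$ times an irreducible polynomial of degree $n-1$.*

I know of no earlier proof. The leading form of $R_n$ is a Jacobi polynomial, so irreducibility of Jacobi polynomials gives irreducibility of $R_n$ over $\mathbb Q$ in special cases. The strongest such results I know are Deng's theorem on Legendre polynomials [D] and the theorems of Nguyen-Dang [N]. The latter cover, among other families, fixed distinct integers $\alpha,\beta\ge0$ in all sufficiently large degrees. In the conjecture, however, the parameters are negative and grow with the degree. Its boundary case $n=\min(\ell_1,\ell_2)$ leads to truncated binomial expansions, for which there are partial results [KKL]. Our proof does not use the arithmetic of the leading form.

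### New results

Consider real parameters in one of the two ranges

$$
\text{(I)}\quad a,b>n-1,\qquad\qquad \text{(II)}\quad a,b<0 .
$$

Range (I) contains the parameters of the conjecture. Range (II) is the classical range $\alpha,\beta>-1$.

Call $(n,a,b)$ *exceptional* if $a=b$ and $n$ is odd. In that case $v-u$ divides $P_n$, and we put $P_n^*=P_n/(v-u)$ and $n^*=n-1$. Otherwise put $P_n^*=P_n$ and $n^*=n$.

**Theorem A.** *Let $n\ge1$ and let $(a,b)$ lie in range (I) or (II). Then $P_n^*$ has degree $n^*$. If $n^*\ge1$, it is irreducible in $\mathbb C[u,v]$. In particular, the Iliev–Xu conjecture holds.*

Some restriction on real parameters is necessary. With $y=u+v$,

$$
P_4\big(u,v;\tfrac85,\tfrac85\big)=\tfrac{21}{1250}\big(5y^2-16y+3(u-v)^2\big)\big(5y^2-16y+12-(u-v)^2\big).
$$

The two ranges together determine the factorization for all integer parameters. Throughout, put

$$
w=n-1-u-v,\qquad c=2n-2-a-b .
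$$

**Theorem B.** *Let $n\ge1$ and $a,b\in\mathbb Z$. Up to sign, $P_n$ is invariant under permutations of the pairs $(u,a),(v,b),(w,c)$. If $\max(a,b,c)<n$, then $P_n=0$. Otherwise we may assume $a\ge n$, and one of the following holds.*

1. *$b\ge n$, and $(a,b)$ lies in range (I).*
2. *$c\ge n$, and $P_n=(-1)^nP_n(u,w;a,c)$ with $(a,c)$ in range (I).*
3. *$b,c<n$. Put $s=\max(b+1,0)$, $t=\max(c+1,0)$ and $m=n-s-t$. Then $m\ge0$ and*
$$
P_n=\pm(a-n+1)_{s+t}\;v^{\underline s}\,w^{\underline t}\;P_m(v-s,\,w-t;\,b-2s,\,c-2t),
$$
*with $(b-2s,c-2t)$ in range (II).*

*In each case Theorem A completes the factorization over $\mathbb C$. In particular, $P_n$ has at most one nonlinear irreducible factor.*

The next theorem strengthens [IX2, Theorem 3.6]. It does not assume (3).

**Theorem C.** *Let $\ell\in\mathbb N_0^{d+1}$ and $0\le N\le|\ell|$.*

1. *Let $\nu\in\Lambda$. The first factor of (2) depends only on $x_1$. For every $j\ge2$ with $\nu_j\ge1$, Theorem B gives the factorization of the $j$-th factor into irreducibles of $\mathbb C[x_1,\dots,x_d]$.*
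2. *Every $\mathsf Q_\nu$ with $\nu\in\Lambda\setminus H$ vanishes on $V$. Let $M$ be the set of coordinatewise minimal elements of $\Lambda\setminus H$. Then*
$$
\{\mathsf Q_\nu:\nu\in M\}\cup\{x_j^{\underline{\ell_j+1}}:1\le j\le d\}
$$
*is a Gröbner basis of the vanishing ideal $I(V)$, for the graded lexicographic order with $x_d>\dots>x_1$.*
3. *The $\mathsf Q_\nu$ with $\nu\in H$ form an orthogonal basis of the functions on $V$.*

Part 3 is in essence the iterated Clebsch–Gordan decomposition, and is included for completeness. Gröbner bases for a related homogeneous ideal, generated by powers of the variables and a power of their sum, are given in [JLMO]. The point of part 2 is that the Hahn polynomials themselves supply the generators.

Finally, we specialize $y$ to an integer. Put $f_N(x)=P_n^*(x,N-x;a,b)$. For $N\ge n$ this is a constant multiple of $Q_n(x;-a-1,-b-1,N)$, with the factor $N-2x$ removed in the exceptional case.

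**Theorem D.** *Let $a,b\in\mathbb Q$ lie in range (I) or (II), and let $n^*\ge2$.*

1. *For all but finitely many $N\in\mathbb Z$, the polynomial $f_N$ is irreducible over $\mathbb Q$ or is a product of two irreducible polynomials of degree $n^*/2$.*
2. *There is an absolute constant $n_0$ with the following property. If $n^*$ is odd or $n\ge n_0$, then $f_N$ is irreducible over $\mathbb Q$ for all but finitely many $N\in\mathbb Z$.*

The conclusion of part 2 fails for $n=2$ and $a=b=-1$. There $f_N/2=6x^2-6Nx+N^2-N$ has discriminant $12N(N+2)$, which is a square infinitely often by Pell's equation. For even $n^*\ge4$ with $n<n_0$, I prove only part 1.

The idea behind Theorem A is that $P_n$ vanishes at the $n$ collinear points $(0,0),\dots,(0,n-1)$. We find two segments, one on each side of these points, on which $P_n$ has opposite signs. This forces a single irreducible factor through all the points, or all but one in the exceptional case. That factor must then have full degree.

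## 2. Identities

The symmetries below are the classical transformations of a terminating ${}_3F_2(1)$, also known as Regge symmetries. We include a short derivation. Define

$$
D_n(r,s;p,q)=\sum_{k=0}^n(-1)^k\binom nk (r)_{n-k}(q)_{n-k}(s)_k(p)_k .
$$

Regard the arguments as a matrix with rows $(r,s)$ and $(p,q)$. Transposition leaves $D_n$ unchanged. Exchanging the rows, or the columns, multiplies it by $(-1)^n$. Moreover,

$$
D_n(r,s;p,q)=(-1)^nD_n(r,\,1-n-r-s;\ p,\,1-n-p-q). \tag{4}
$$

It suffices to prove (4) for positive $r,s,p,q$. Let $X\sim\mathrm{Beta}(r,s)$ and $Y\sim\mathrm{Beta}(p,q)$ be independent, so that $\mathbb E[X^i(1-X)^j]=(r)_i(s)_j/(r+s)_{i+j}$. Both sides of (4) equal $(r+s)_n(p+q)_n\,\mathbb E(X-Y)^n$. For the left side, expand using $X-Y=X(1-Y)-(1-X)Y$. For the right side, expand $(X-Y)^n$ directly and use $(z)_n/(z)_{n-k}=(-1)^k(1-n-z)_k$.

Definition (1) says, term by term, that $P_n=D_n(-w,-u;\,c-n+1,\,a-n+1)$. Exchanging columns and applying (4) gives

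$$
P_n=D_n(-u,-v;\,a-n+1,\,b-n+1)=\sum_{k=0}^n(-1)^k\binom nk u^{\underline k}\,v^{\underline{n-k}}\,(a-n+1)_{n-k}(b-n+1)_k . \tag{5}
$$

These formulas show that exchanging any two of the pairs $(u,a),(v,b),(w,c)$ multiplies $P_n$ by $(-1)^n$. In particular, $v-u$ divides $P_n$ in the exceptional case.

Applying (4) to the transposed matrix in (5) gives

$$
P_n=(-1)^nD_n(-u,-v;\,u-a,\,v-b). \tag{6}
$$

Exchanging rows in (6) then gives

$$
P_n(a-u,b-v;a,b)=(-1)^nP_n(u,v;a,b). \tag{7}
$$

Finally, $P_n$ has total degree at most $n$ in $(u,v)$, and (5) and (1) give

$$
P_n(0,v;a,b)=(a-n+1)_n\,v^{\underline n},\qquad [x^n]\,P_n(x,y-x;a,b)=(n-a-b-1)_n. \tag{8}
$$

Both Pochhammer symbols in (8) are nonzero in ranges (I) and (II).

## 3. A sign lemma

**Lemma 1.** *Let $p,q>0$ and $u,v>-1$, and suppose that $w=n-1-u-v\ge0$. Then*

$$
-D_n(-u,-v;p,q)=A\sin\pi u+(-1)^nB\sin\pi v, \tag{9}
$$

*where $A$ and $B$ are positive numbers depending on $n,u,v,p,q$. Suppose also that $u\le v$ and $p\le q$. Then $A\ge B$, with equality only if $u=v$ and $p=q$.*

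*Proof.* For $0<t<1$, let $\kappa(t)$ be the coefficient of $z^n$ in

$$
g(z)=(1-tz)^u\,(1+(1-t)z)^v .
$$

If $T\sim\mathrm{Beta}(q,p)$, the binomial theorem gives

$$
D_n(-u,-v;p,q)=n!\,(p+q)_n\,\mathbb E\,\kappa(T).
$$

The function $g$ is holomorphic off the cuts $[1/t,\infty)$ and $(-\infty,-1/(1-t)]$. The jump $g(x+i0)-g(x-i0)$ is $-2i\sin(\pi u)\,|g(x)|$ on the first cut and $2i\sin(\pi v)\,|g(x)|$ on the second.

Deform Cauchy's integral for $\kappa(t)$ onto the cuts. The large circle contributes nothing because $u+v<n$. The small circles at the branch points contribute nothing because $u,v>-1$. Now substitute $r=t-1/x$, so that $|g(x)|=|x|^{u+v}r^u(1-r)^v$ and $dr=dx/x^2$. The result is

$$
-\pi\kappa(t)=\sin\pi u\int_0^t r^u(1-r)^v(t-r)^w\,dr+(-1)^n\sin\pi v\int_t^1 r^u(1-r)^v(r-t)^w\,dr .
$$

Let $S\sim\mathrm{Beta}(u+1,v+1)$ be independent of $T$. Averaging over $T$ gives (9) with

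$$
A=K\,\mathbb E\big[|T-S|^w\mathbf 1_{T>S}\big],\qquad B=K\,\mathbb E\big[|T-S|^w\mathbf 1_{S>T}\big],
$$

for a common constant $K>0$. Both numbers are positive.

To compare them, let $X\sim\mathrm{Beta}(r,s)$ with $r\ge s$. Then $\Pr(X>x)\ge\Pr(1-X>x)$ for all real $x$, and the inequality is strict if $r>s$ and $0<x<1$. Indeed, for $r>s$ the difference of the two densities has integral zero, is negative on $(0,\frac12)$, and is positive on $(\frac12,1)$.

If $p\le q$ and $u\le v$, this observation applies both to $T$ and to $S'=1-S$. Conditioning on one variable at a time, we get for $0\le\sigma<1$

$$
\Pr(T+S'>1+\sigma)\ \ge\ \Pr\big((1-T)+S'>1+\sigma\big)\ \ge\ \Pr\big((1-T)+(1-S')>1+\sigma\big).
$$

The first inequality is strict if $p<q$, and the second is strict if $u<v$. The outer terms are $\Pr(T-S>\sigma)$ and $\Pr(S-T>\sigma)$. If $w=0$, take $\sigma=0$. If $w>0$, integrate against $w\sigma^{w-1}d\sigma$ over $(0,1)$. This proves the comparison of $A$ and $B$. ∎

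## 4. Proof of Theorem A

Since $P_1=av-bu$, we may assume $n\ge2$. By symmetry we may assume $|a|\le|b|$. Put

$$
(p,q,\theta)=\begin{cases}\big(a-n+1,\ b-n+1,\ \tfrac12\big)&\text{in range (I)},\\[2pt] \big(u-a,\ v-b,\ \min(\tfrac12,-a)\big)&\text{in range (II)}.\end{cases}
$$

Let $F(u,v)=-D_n(-u,-v;p,q)$. By (5) and (6), $F=\pm P_n$.

Lemma 1 applies at every point with $u>-\theta$, $v\ge0$ and $u+v\le n-1$. In both ranges $u\le v$ implies $p\le q$. Hence, wherever the lemma applies and $u\le v$, we have $A>B$ unless $u=v$ and $a=b$.

Put $j_0=1$ in the exceptional case and $j_0=0$ otherwise, so that $n^*=n-j_0$. Define the segments

$$
L_-=\{-\theta\}\times[0,\,n-1],\qquad L_+=\{\tfrac12\}\times\big[\max(\tfrac12,j_0),\ n-\tfrac32\big].
$$

The segment $L_+$ is nonempty, since $n\ge3$ in the exceptional case. For $n=2$ it is a single point.

**Step 1: $F>0$ on $L_+$.** Here $F=A+(-1)^nB\sin\pi v$, which is positive when $A>B$. The only remaining possibility is $v=\frac12$ and $a=b$. Then $j_0=0$, so $n$ is even and $F=A+B>0$.

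**Step 2: $F<0$ on $L_-$.** Suppose first that we are in range (I), or in range (II) with $a<-\frac12$. Then Lemma 1 applies on $L_-$, where $u=-\frac12<v$. Thus $F\le -A+B<0$.

In the remaining case, $u=a$ on $L_-$, so $p=0$. Only one term of $D_n$ survives, and $F=-(-a)_n(v-b)_n<0$.

**Step 3: for each integer $j$ with $j_0\le j\le n-1$, there is a path $\gamma_j$ from $L_-$ to $L_+$ on which $F$ vanishes only at $(0,j)$.**

Start with the horizontal segment from $(-\theta,j)$ to $(0,j)$. The initial point is covered by Step 2, and on the rest of the segment $F=A\sin\pi u$. Continue from $(0,j)$ along a straight segment chosen as follows.

- If $1\le j\le n-2$, go to $(\frac12,j)$. On this segment $F=A\sin\pi u$.
- If $j=n-1$, go to $(\frac12,n-\frac32)$. On this segment $u+v=n-1$, so $F=(A+B)\sin\pi u$.
- If $j=0$, go to $(\frac12,\frac12)$. On this segment $F=(A+(-1)^nB)\sin\pi u$. The coefficient is positive, because $n$ is even or $a\ne b$.

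All the points used have $u+v\le n-1$ and $|u|\le\frac12$. So in each case the only zero of $F$ on the path is at $u=0$.

**Step 4: conclusion.** Factor $F$ into irreducibles in $\mathbb R[u,v]$. No factor vanishes on $L_-$ or on $L_+$, so each factor has constant sign on each segment. By Steps 1 and 2, some irreducible factor $G$ has opposite signs on the two segments.

This $G$ has a zero on every path $\gamma_j$. Each zero of $G$ is a zero of $F$, so Step 3 gives

$$
G(0,j)=0\qquad(j_0\le j\le n-1).
$$

By (8), $G(0,v)$ is not the zero polynomial. Therefore $\deg G\ge n^*$.

In the exceptional case $G(0,1)=0$, so $G$ is not a scalar multiple of $v-u$. Thus in all cases $G$ divides $P_n^*$. Since $\deg P_n^*\le n^*$, the two polynomials agree up to a constant.

Finally, a polynomial that is irreducible over $\mathbb R$ but reducible over $\mathbb C$ is a real multiple of $g\bar g$ for some $g\in\mathbb C[u,v]$. Such a polynomial cannot take both signs on $\mathbb R^2$. Since $G$ takes both signs, it is irreducible over $\mathbb C$. ∎

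## 5. Proof of Theorem B

The symmetry was proved in Section 2.

Suppose that $b$ is an integer with $0\le b<n$, and put $s=b+1$. Then $b-n+1=s-n$, so only the terms with $k\le n-s$ survive in (5). For these terms,

$$
\binom nk(s-n)_k=\binom{n-s}k(-n)_k,\qquad v^{\underline{n-k}}=v^{\underline s}\,(v-s)^{\underline{n-s-k}},
$$

$$
(a-n+1)_{n-k}=(a-n+1)_s\,(a-n+s+1)_{n-s-k}.
$$

Since $(b-2s)-(n-s)+1=-n$, we obtain

$$
P_n(u,v;a,b)=(a-n+1)_s\;v^{\underline s}\;P_{n-s}(u,\,v-s;\,a,\,b-2s). \tag{10}
$$

The third pair of the polynomial on the right is still $(w,c)$. Formula (10) also holds trivially for any $b$ if we take $s=0$.

Suppose that $a,b,c<n$. Since $a+b+c=2n-2$, all three are nonnegative, and $a-n+1\le0\le a+b-n+1$. The constant in (10) is then zero, so $P_n=0$.

Now let $a\ge n$. Cases 1 and 2 are immediate. In case 3 we have $b,c\le n-1$ and $b+c\le n-2$, which give $s+t\le n$. Apply (10) to the pair $(v,b)$. Then, by symmetry, apply it in degree $n-s$ to the pair $(w,c)$. This is allowed because either $t=0$ or $0\le c<n-s$.

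The two constants multiply to $\pm(a-n+1)_{s+t}\ne0$. What remains is the polynomial $P_m$ with the three pairs

$$
(u,a),\qquad(v-s,\,b-2s),\qquad(w-t,\,c-2t).
$$

Permuting them gives the stated formula. The parameters $b-2s=-|b+1|-1$ and $c-2t=-|c+1|-1$ are negative, as required. ∎

## 6. Proof of Theorem C

**Factorization.** We have $v_j=-x_1-\dots-x_j+\text{const}$. So the first factor of (2) depends only on $x_1$. For $j\ge2$, the functions $x_j,v_j$ are part of an affine coordinate system on $\mathbb C^d$. An irreducible polynomial in these two functions therefore remains irreducible in $\mathbb C[x_1,\dots,x_d]$. Since $\ell_j\ge\nu_j$, Theorem B applies. This proves part 1.

**Vanishing.** For integers $0\le u\le a$ and $0\le v\le b$,

$$
P_n(u,v;a,b)\ne0\quad\Longrightarrow\quad n\le b\ \text{ and }\ n\le u+v\le a+b-n. \tag{11}
$$

Indeed, (10) gives $n\le b$. Every term of (5) vanishes if $u+v<n$, and (7) then gives the upper bound on $u+v$.

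Suppose that $\nu\in\Lambda$, $x\in V$ and $\mathsf Q_\nu(x)\ne0$. We have $0\le v_d\le b_d$, and

$$
v_{j-1}=x_j+v_j-\nu_j,\qquad b_{j-1}=\ell_j+b_j-2\nu_j .
$$

By (11) and downward induction on $j$, we get $\nu_j\le b_j$ and $0\le v_{j-1}\le b_{j-1}$ for $j=d,\dots,1$. The last of these inequalities reads $0\le N-|\nu|\le|\ell|-2|\nu|$. Hence $\nu\in H$.

**Counting.** Put $\chi_m=1+z+\dots+z^m$. The Clebsch–Gordan identity states that

$$
\chi_a\chi_b=\sum_{n=0}^{\min(a,b)}z^n\chi_{a+b-2n}.
$$

Applying it repeatedly gives

$$
\prod_{i=1}^{d+1}\chi_{\ell_i}=\sum_{\nu\in\Lambda,\ \nu_j\le b_j\ \forall j}z^{|\nu|}\,\chi_{|\ell|-2|\nu|}.
$$

Comparing coefficients of $z^N$ shows that $|V|=|H|$.

**Leading monomials.** The $j$-th numerator in (2) has degree at most $\nu_j$ and involves only $x_1,\dots,x_j$. Since $x_j+v_j$ does not involve $x_j$, formula (8) shows that its coefficient of $x_j^{\nu_j}$ is $(\nu_j-\ell_j-b_j-1)_{\nu_j}$.

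For $\nu\in\Lambda$, this coefficient is nonzero whenever $\nu_j=0$ or $\nu_j\le b_j+1$. That condition holds for all $j$ if $\nu\in H$. It also holds if $\nu\in M$: when $\nu_j>0$, minimality gives $\nu-e_j\in H$, and $b_j$ does not depend on $\nu_j$. Hence $\mathsf Q_\nu$ has leading monomial $x^\nu$ for every $\nu\in H\cup M$.

**The Gröbner basis.** The polynomials listed in part 2 lie in $I(V)$. Every $x^\mu$ with $\mu\notin H$ is divisible by one of their leading monomials. So the standard monomials of $I(V)$ are among the $x^\nu$ with $\nu\in H$. There are exactly $|V|=|H|$ standard monomials, so all these $x^\nu$ are standard. The listed leading monomials therefore generate the initial ideal. This proves part 2.

**The orthogonal basis.** The $\mathsf Q_\nu$ with $\nu\in H$ have distinct standard leading monomials. They are therefore linearly independent modulo $I(V)$, and by counting they form a basis.

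For real $\ell_i<0$, and for $\mu\ne\nu$ with $|\mu|,|\nu|\le N$, the orthogonality relation of Karlin and McGregor [KM] (see [IX2, Proposition 3.1]) states that

$$
\sum_{x\in\mathbb N_0^d,\ x_1+\dots+x_d\le N}\mathsf Q_\mu(x)\,\mathsf Q_\nu(x)\prod_{i=1}^{d+1}\binom{\ell_i}{x_i}=0 .
$$

After the denominators in (2) are cleared, this is a polynomial identity in $\ell$. As in [IX1], we specialize it to our $\ell$. For $\mu,\nu\in H$ the denominators are nonzero, and part 3 follows. ∎

## 7. Proof of Theorem D

We use two published theorems.

**Siegel's theorem** [S]. *Suppose that an irreducible affine curve over $\mathbb Q$ has infinitely many rational points whose coordinates have bounded denominators. Then it is geometrically irreducible, and its smooth projective model has at most two geometric points at infinity.*

**Yamanoi's theorem** [Y, Theorem 2, with both curves equal to $\mathbb P^1$]. *For $k\ge3$ and $\varepsilon>0$ there is a constant $C(k,\varepsilon)$ with the following property. If $\phi,\rho_1,\dots,\rho_k\in\mathbb C(x)$ are distinct, then*

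$$
(k-2-\varepsilon)\deg\phi\le\sum_{i=1}^k\#\{x\in\mathbb P^1:\phi(x)=\rho_i(x)\}+C(k,\varepsilon)\big(1+\max_i\deg\rho_i\big).
$$

**Lemma 2.** *There is an absolute constant $n_0$ such that, for $n\ge n_0$, for $(a,b)$ in range (I) or (II), and for every $N\in\mathbb C$, the polynomial $f_N$ is not a square in $\mathbb C[x]$.*

*Proof.* Suppose that $f_N$ is a square. Put $h(x)=P_n(x,N-x;a,b)$, which has degree $n$ by (8). Every zero of $h$ is multiple, except possibly $N/2$ in the exceptional case. In particular, $h$ has at most $(n+1)/2$ distinct zeros.

The Hahn difference equation [KLS, §9.5] is a polynomial identity in all the parameters. It reads

$$
C_+(x)h(x+1)+C_-(x)h(x-1)=C_0(x)h(x), \tag{12}
$$

where

$$
C_+=(x-a)(x-N),\qquad C_-=x(x+b-N),\qquad C_0=C_++C_-+n(n-a-b-1).
$$

We first show that $\phi(x)=h(x+1)/h(x)$ has degree at least $n-2$. Common zeros of the numerator and denominator arise from maximal strings $z_-,z_-+1,\dots,z_+$ of at least two zeros of $h$.

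Suppose that the first two and the last two members of such a string are all multiple zeros. Then (12) forces $C_+$ to have a double zero at $z_+$, and $C_-$ to have a double zero at $z_-$. Thus $z_+=a$ and $z_-=0$, so $a\in\{1,\dots,n-1\}$. This is impossible in both ranges.

Hence a string can occur only in the exceptional case, with the simple zero $N/2$ among its first two or last two members. In that case the zeros of $h$ are symmetric about $N/2$, so the string is $N/2-1,\ N/2,\ N/2+1$. Therefore $\deg\gcd(h(x),h(x+1))\le2$, as claimed.

Iterating (12) gives

$$
h(x+i)=U_i(x)h(x)+W_i(x)h(x+1)\qquad(1\le i\le5),
$$

where $U_i,W_i$ are rational functions of absolutely bounded degree. At infinity, $C_0/C_+\to2$ and $C_-/C_+\to1$. By induction, $U_i(\infty)=1-i$ and $W_i(\infty)=i$. The five functions $\rho_i=-U_i/W_i$ are therefore distinct, and

$$
\phi-\rho_i=\frac{h(x+i)}{W_i(x)\,h(x)}\not\equiv0 .
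$$

A point where $\phi=\rho_i$ is a zero of $h(x+i)$, a pole of $W_i$ or of $\rho_i$, or the point $\infty$. So there are at most $n/2+O(1)$ such points for each $i$. Yamanoi's theorem with $k=5$ and $\varepsilon=\frac14$ gives

$$
\tfrac{11}4(n-2)\le\tfrac52n+O(1),
$$

with an absolute implied constant. This bounds $n$. ∎

*Proof of Theorem D.* The reduction to Siegel's theorem follows Müller [M, Proposition 2.1 and Theorem 4.2].

Let $f(x,y)=P_n^*(x,y-x;a,b)$. By (8), its leading coefficient in $x$ is a nonzero rational number $\lambda$. Its roots $r_1,\dots,r_{n^*}$ are therefore integral over $\mathbb Q[y]$. By Theorem A and Gauss's lemma, $f$ is irreducible over $\mathbb C(y)$.

We check that $y=\infty$ is unramified in the splitting field of $f$. By (1), the leading form of $P_n(x,y-x;a,b)$ is $(-a)_n(-y)^nJ(x/y)$, where

$$
J(\xi)={}_2F_1(-n,\,n-a-b-1;\,-a;\,\xi),
$$

with the sum taken over $0\le k\le n$. This polynomial has degree $n$, and $J(0)=1$. Also $J(1)\ne0$, because the coefficient of $u^n$ in (5) is $\pm(b-n+1)_n\ne0$. The hypergeometric differential equation is regular away from $0,1,\infty$, so all roots of $J$ are simple. By Hensel's lemma, all the $r_i$ lie in $\mathbb C((1/y))$, as required.

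Now suppose that, for some $k$ with $0<k<n^*$, the polynomial $f_N$ has a monic rational factor of degree $k$ for infinitely many integers $N$. Extend each specialization $y\mapsto N$ to the ring $\mathbb Q[y,r_1,\dots,r_{n^*}]$. The factor is then the image of

$$
g_I=\prod_{i\in I}(x-r_i)
$$

for some set $I$ with $|I|=k$. One such set $I$ occurs infinitely often.

Consider the affine curve whose coordinate ring is generated over $\mathbb Q$ by $y$ and the coefficients of $g_I$. It has infinitely many rational points with $y\in\mathbb Z$. Their denominators are bounded, because a fixed integer multiple of each coordinate is integral over $\mathbb Z[y]$.

Let $K$ be the function field of this curve. By Siegel's theorem $y$ has at most two poles. These poles are simple, so $[K:\mathbb Q(y)]\le2$. Since $f$ is irreducible over $\mathbb Q(y)$ and reducible over $K$, the extension is quadratic. Thus $f/\lambda$ is the product of two conjugate irreducible factors over $K$, and $k=n^*/2$. This proves part 1, and part 2 for odd $n^*$.

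Continuing under the same supposition, write $K=\mathbb Q(y,\sqrt\Delta)$ with $\Delta\in\mathbb Q[y]$ squarefree. The coefficients of $g_I$ are integral over $\mathbb Q[y]$, so

$$
f=\lambda\big(G_1^2-\Delta(y)\,G_2^2\big)\qquad\text{with }G_1,G_2\in\mathbb Q[x,y].
$$

By Theorem A, $\Delta$ is not constant. At a complex root $N$ of $\Delta$, the polynomial $f_N$ is a square in $\mathbb C[x]$. Lemma 2 gives $n<n_0$, which completes the proof of part 2. ∎
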